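# Central limit theorems for ε-independent products of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cébron, Santos and Youssef proved a central limit theorem for sums of $n$ products of $L$ ε-independent variables, with $L$ fixed and all moments finite. We give a necessary and sufficient condition for this theorem when the depth $L$, both graphs and the law of the factors vary with $n$. We also give error bounds whose constants do not depend on the graphs or on $L$. At fixed depth, finite variance suffices. For a fixed law with $2+\delta$ moments, the theorem holds for all graphs when $(\log n-HL)/\sqrt L\to+\infty$, where $H$ is an explicit entropy. For tensor products this range is exact, and we find the limits at and beyond the threshold. In particular, sums of high tensor powers of free variables converge to free stable laws.

## 1. Results

### 1.1 The model and previous work

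We work in a tracial von Neumann algebra $(M,\tau)$ and its spaces $L^p$. Graphs are finite and simple. Subalgebras $(M_v)_{v\in V}$ are *$\Gamma$-independent*, or ε-independent along $\Gamma$, if they generate their graph product over $\Gamma$ [14, 16]. Adjacent algebras are then classically independent, and non-adjacent ones are free.

For a partition $\pi$, let $F_\pi$ be the graph on its blocks in which crossing blocks are adjacent. Write $\rho(F,w)$ for the homomorphism density of $F$ in a graph or graphon $w$. Let $\mu_w$ be the law with moments $\sum_{\pi\in P_2(p)}\rho(F_\pi,w)$, where $P_2(p)$ is the set of pairings of $[p]$. For $w\equiv0$, $q$, $1$, this is the semicircle, $q$-Gaussian and Gaussian law respectively.

Let $g$ be a graph on $[L]$ and $g'$ a graph on $[n]$. On $[n]\times[L]$, put $(j,l)\sim(k,m)$ if $l\sim m$ in $g$, or if $l=m$ and $j\sim k$ in $g'$. Let $a_k^{(l)}$ be copies of $a=a^*\in L^2$ that are ε-independent along this graph. Normalize so that $\tau(a^2)=1$, and set
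$$\lambda=\tau(a),\qquad \theta=1-\lambda^2>0,\qquad \Delta=1-\lambda^{2L},$$
$$b_k=a_k^{(1)}\cdots a_k^{(L)},\qquad Z=\frac{b_1-\lambda^L}{\sqrt\Delta},\qquad S_n=\frac1{\sqrt{n\Delta}}\sum_{k=1}^n(b_k-\lambda^L).$$
If $g$ is complete, the $b_k$ are tensor powers.

To my knowledge, the best previous result for this model is the main theorem of Cébron, Santos and Youssef [1]. It says that if $L,g,a$ are fixed, $a$ has all moments, and $g'\to w$ in the graphon sense, then $S_n$ converges in $*$-moments to an explicit limit $S_\infty$. No rate is given. This contains the case $L=1$ [2] and the theorems for tensor products of free variables [3, 4, 5].

More is known in two special cases:

- For sums of free variables there are general limit theorems and Berry–Esseen bounds [12, 13].
- When all variables commute, a transition to stable laws at $L\asymp\log n$ is known [6, 7], following work on the random energy model [8].

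The results below are new beyond these cases.

### 1.2 A Lindeberg–Feller theorem for arbitrary graphs

Let $M$ be generated by $\Gamma$-independent algebras $(M_v)_{v\in V}$. For $U\subseteq V$, let $M_U$ be generated by $(M_v)_{v\in U}$, with conditional expectation $E_U$. Every $x\in L^2(M)$ has an orthogonal decomposition of Hoeffding type (see Section 2):
$$x=\sum_{J\subseteq V}x_J,\qquad E_Ux=\sum_{J\subseteq U}x_J .$$
Write $I\sim J$ if every vertex of $I$ is adjacent to every vertex of $J$.

Enlarge $\Gamma$ by one vertex $\hat J$ for each nonempty $J\subseteq V$. Put $\hat I\sim\hat J$ if $I\sim J$, and $v\sim\hat J$ if $\{v\}\sim J$. At $\hat J$ place Voiculescu's semicircular system $s_J(x_J)$, $x\in L^2(M)$. Thus $s_J$ is linear and $*$-preserving, and the only nonzero free cumulants are $\kappa_2(s_J(x_J),s_J(y_J))=\tau(x_Jy_J)$. In the enlarged graph product, define the *Gaussian substitute* of a centered $x$ by
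$$\gamma x=\sum_{J\ne\emptyset}s_J(x_J).$$

The moment–cumulant formula for ε-independence [16] gives
$$\tau(\gamma x_1\cdots\gamma x_p)=\sum_{\pi\in P_2(p)}\ \sum_{(J_B)_{B\in\pi}}\ \prod_{B=\{r,s\}\in\pi}\tau\big((x_r)_{J_B}(x_s)_{J_B}\big)\prod_{BB'\in E(F_\pi)}\mathbf 1_{J_B\sim J_{B'}}.\tag{1}$$
In particular, if $x=x^*$ and $\|x\|_2=1$, then $\gamma x$ has law $\mu_W$, where $W$ is the step graphon $\mathbf 1_{I\sim J}$ with weights $\|x_J\|_2^2$.

We allow matrix coefficients. On $\mathbb M_d\otimes M$, the symbol $\tau$ denotes the normalized trace. The map $\gamma$ and the word "centered" are understood entrywise.

**Theorem 1.** Partition $V$ into *columns* $V_1,\dots,V_n$. Let $X_k\in\mathbb M_d\otimes L^2(M_{V_k})$ be self-adjoint and centered, and put
$$S=\sum_kX_k,\qquad \Lambda=\sum_k\tau\big(\min(X_k^2,|X_k|^3)\big).$$

(a) For every self-adjoint $A\in\mathbb M_d$,
$$|\tau e^{i(A+S)}-\tau e^{i(A+\gamma S)}|\le5\sqrt d\,\Lambda .$$

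(b) If $d=1$ and $\|S\|_2=1$, the Kolmogorov distance between the laws of $S$ and $\gamma S$ is at most $C\Lambda^{1/7}$, where $C$ is an absolute constant.

(c) Consider a sequence of such systems with $d$ fixed, $\|S\|_2$ bounded and $\max_k\|X_k\|_2\to0$. Then $\tau e^{itS}-\tau e^{it\gamma S}\to0$ for all real $t$ if and only if
$$\sum_k\tau(X_k^2\mathbf 1_{|X_k|>\varepsilon})\to0\quad\text{for all }\varepsilon>0.$$

### 1.3 Products of arbitrary depth

Return to the model of §1.1. Since $S_n$ need not be self-adjoint or have higher moments, we test it on *pencils*
$$\Pi(x)=A_0\otimes1+A_1\otimes x+A_1^*\otimes x^*,\qquad A_0=A_0^*,\ A_1\in\mathbb M_d,\quad d\ge1.$$
We say that *the CLT holds* if $\tau e^{i\Pi(S_n)}-\tau e^{i\Pi(\gamma S_n)}\to0$ for every pencil. The $*$-moments of $\gamma S_n$ are given explicitly in (7) below.

If $a\in L^{2+\delta}$ for some $\delta>0$, put
$$H=\tau(a^2\log a^2),\qquad \Sigma^2=\tau\big(a^2(\log a^2-H)^2\big).$$
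Then $\Sigma>0$ unless $|a|$ takes only one nonzero value.

**Theorem 2.** Let $L,g,g',a$ depend arbitrarily on $n$, except where stated.

(a) The CLT holds if and only if
$$\tau\big(|Z|^2\mathbf 1_{|Z|^2>\varepsilon n}\big)\to0\quad\text{for all }\varepsilon>0.\tag{L}$$
If (L) holds and $\|Z\|_p^p=O(n^{p/2-1})$ for all $p>2$, then each $*$-moment of $S_n$ differs from that of $\gamma S_n$ by $o(1)$.

(b) Fix $L$, $g$ and $a\in L^2$, and let $g'\to w$. For every pencil, the law of $\Pi(S_n)$ converges weakly to that of $\Pi(S_\infty)$. If $a\in L^3$, then, with $\delta_\square$ the cut distance,
$$|\tau e^{it\operatorname{Re}S_n}-\tau e^{it\operatorname{Re}S_\infty}|\le\frac{5|t|^3\|Z\|_3^3}{\sqrt n}+\frac{t^4e^{t^2/2}}8\,\delta_\square(g',w).$$

(c) Fix $a\in L^{2+\delta}$. For all $g$ and $g'$, the CLT holds if
$$\frac{\log n-HL}{\sqrt L}\to+\infty .$$
If $g$ is complete and $\Sigma>0$, this condition is also necessary, whatever $g'$ is.

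(d) Fix a bounded $a$ with $|a|$ nonconstant, and let $g$ be edgeless. The CLT holds if and only if $L=o(n)$. If $L\to\infty$, then $\gamma S_n$ converges in $*$-moments to a circular element.

(e) Let $g$ be complete, $g'\to w$, $L\to\infty$ and $\theta^2L\to c\in[0,\infty]$. Then the law of $\gamma S_n$ converges to $\mu_{q+(1-q)w}$, where $q=e^{-c}$. The law of $S_n$ converges weakly to this limit if and only if (L) holds.

Parts (a) and (b) contain the main theorem of [1].

The order $n^{-1/2}$ in (b) cannot be improved in general. For complete $g$ we have $\tau(S_n^3)=\tau(Z^3)/\sqrt n$, while $\tau(S_\infty^3)=0$. Letting $t\to0$ shows that the coefficient of $|t|^3$ must be at least $|\tau(Z^3)|/(6\sqrt n)$. I do not claim that the exponent $1/7$ in Theorem 1(b) is optimal.

### 1.4 At and beyond the threshold

**Theorem 3.** Let $g$ be complete, let $g'\to w$, and fix $a$.

(a) Suppose $a\in L^{2+\delta}$, $\Sigma>0$, and $(\log n-HL)/(\Sigma\sqrt L)\to x\in\mathbb R$. Then the law of $S_n$ converges weakly to the dilation of $\mu_w$ by $\sqrt{\Phi(x)}$, where $\Phi$ is the standard normal distribution function.

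(b) Suppose the law of $a$ is carried by $(0,\infty)$ and has all moments, $\log a$ is non-lattice, and $(\log n)/L\to h\in(0,H)$. Put $\varphi(s)=\log\tau(a^s)$, and let $\alpha\in(0,2)$ solve $\alpha\varphi'(\alpha)-\varphi(\alpha)=h$.

Then, for explicit $A_n$ and $B_n$, the law of $(\sum_kb_k-A_n)/B_n$ converges weakly to a law $\sigma_{\alpha,w}$ depending only on $\alpha$ and $w$. It satisfies $\sigma_{\alpha,w}((z,\infty))\sim z^{-\alpha}$ as $z\to\infty$. It is classically $\alpha$-stable for $w\equiv1$ and freely $\alpha$-stable for $w\equiv0$.

**Sources of the methods.** Theorem 1(a) uses Lindeberg's replacement method, which was applied to free variables in [11, 12]. Lemma 4 is related to the conditional expectation computations in [15]. In Theorem 2(e), the parameter $q$ arises from Poisson intersections of random sets. This mechanism is known from spin glasses [10] and from iterated limits of Kikuchi matrices [9]. The scalar large deviation estimates used for Theorem 3 are those of the commutative theory [6, 7]; the new ingredient there is Proposition 6.

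## 2. Graph product preliminaries

A word $v_1\cdots v_m$ in the vertices is *reduced* if any two equal letters are separated by a different letter not adjacent to them. Two words are *equivalent* if they differ by swaps of consecutive letters that are adjacent in $\Gamma$. A *reduced product* of type $v_1\cdots v_m$ is a product $x_1\cdots x_m$ of centered elements $x_i\in M_{v_i}$, where the word is reduced. The empty product is $1$.

We use the following facts from the construction of graph products [14].

- Reduced products with letters in $U$ span a weakly dense $*$-subalgebra of $M_U$.
- Reduced products of inequivalent types are orthogonal.

Define $x_J$ as the projection of $x$ onto the closed span of the reduced products whose set of letters is exactly $J$. This gives the decomposition in §1.2, and $(x^*)_J=(x_J)^*$.

Reduced words on disjoint alphabets concatenate to a reduced word. Hence, for disjoint $U,W$, for $x\in M_U$ and $y\in M_W$, and for any $T\subseteq V$,
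$$\tau(xy)=\tau(x)\tau(y),\qquad\|xy\|_2=\|x\|_2\|y\|_2,\qquad E_T(xy)=E_T(x)E_T(y).\tag{2}$$
In particular, the products $b_k$ belong to $L^2$.

Let $\operatorname{lk}J$ be the set of vertices adjacent to every vertex of $J$, with $\operatorname{lk}\emptyset=V$.

**Lemma 4.** If $U\cap W=\emptyset$, $x,y\in M_U$ and $P,Q\in M_W$, then
$$\tau(xPyQ)=\sum_{J\subseteq U}\tau(x_Jy_J)\,\tau\big(E_{\operatorname{lk}J}(P)Q\big).$$
Equivalently, $E_W(xPy)=\sum_J\tau(x_Jy_J)E_{\operatorname{lk}J}(P)$.

*Proof.* Both sides are separately $L^2$-continuous, so we may assume that all four elements are reduced products. Let $J$ be the set of letters of $x$.

If all letters of $P$ lie in $\operatorname{lk}J$, then $P$ commutes with $x$, and both sides equal $\tau(xy)\tau(PQ)$.

Otherwise the right side is zero. The left side is the inner product of the reduced products $xP$ and $Q^*y^*$. In the first, some letter of $U$ precedes a non-adjacent letter of $W$. In the second, all letters of $W$ precede all letters of $U$. Swaps preserve the order of non-adjacent letters, so the types are inequivalent and the left side is zero too. ∎

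Apply Lemma 4 in the enlarged graph, where $\operatorname{lk}\{\hat J\}=\operatorname{lk}J$. Count $\hat J$ as part of column $k$ when $J\subseteq V_k$. Let $X,X'\in\mathbb M_d\otimes L^2(M_{V_k})$ be centered, and let $P,Q$ be matrices over the algebra generated by the other enlarged columns. Working entrywise, we get
$$\tau(XP)=\tau((\gamma X)P)=0,\qquad \tau(XPX'Q)=\tau\big((\gamma X)P(\gamma X')Q\big).\tag{3}$$

We also need two moment bounds. For a centered self-adjoint $X$, write $\gamma X=\sum_iA_i\otimes s_i$, where the $s_i$ are orthonormal semicirculars, each located at one vertex. Hölder's inequality gives $|\operatorname{tr}(A_{i_1}\cdots A_{i_{2m}})|\le d^{m-1}\prod_j\|A_{i_j}\|_2$. By (1),
$$\tau\big((\gamma X)^{2m}\big)\le(2m-1)!!\,d^{m-1}\|X\|_2^{2m}.\tag{4}$$

The $X_k$ of Theorem 1 are martingale differences whose conditional variances lie in $\mathbb M_d$. The noncommutative Burkholder inequality [17] therefore gives, for $2\le p<\infty$,
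$$\|S\|_p\le C_p\Big(\sqrt d\,\|S\|_2+\Big(\sum_k\|X_k\|_p^p\Big)^{1/p}\Big).\tag{5}$$

## 3. Proof of Theorem 1

### Part (a)

Duhamel's formula gives $|\tau e^{iT}-\tau e^{iT'}|\le\|T-T'\|_1$. Both sides of the claimed inequality are thus $L^2$-continuous, and we may assume that the $X_k$ are bounded.

Fix $k$. Put $X=X_k$ and $T=A+\sum_{j<k}X_j+\sum_{j>k}\gamma X_j$. Define
$$\mathcal Q(Y,Y')=\int_0^1\tau(Ye^{isT}Y'e^{i(1-s)T})\,ds,$$
$$\mathcal R(Y)=\tau e^{i(T+Y)}-\tau e^{iT}-i\tau(Ye^{iT})+\tfrac12\mathcal Q(Y,Y).$$
By (3),
$$\tau e^{i(T+X)}-\tau e^{i(T+\gamma X)}=\mathcal R(X)-\mathcal R(\gamma X).$$
For $j=2,3$, Duhamel's formula and Hölder's inequality bound the $j$th derivative of $t\mapsto\tau e^{i(T+tY)}$ by $\|Y\|_j^j$. Therefore
$$|\mathcal R(Y)|\le\min\big(\|Y\|_2^2,\ \|Y\|_3^3/6\big).$$

Split $X=X'+X''$ with $X'=X\mathbf 1_{|X|\le1}$. Then $\mathcal R(X)-\mathcal R(X')$ is the sum of the three terms
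$$\tau e^{i(T+X)}-\tau e^{i(T+X')}-i\tau(X''e^{i(T+X')}),$$
$$i\tau\big(X''(e^{i(T+X')}-e^{iT})\big),\qquad \tfrac12\big(\mathcal Q(X,X)-\mathcal Q(X',X')\big).$$
Since $\|X'\|_\infty\le1$ and $\|X''\|_1\le\|X''\|_2^2$, these are bounded by $\frac12$, $1$ and $\frac32$ times $\|X''\|_2^2$. Thus $|\mathcal R(X)|\le3\Lambda_k$, where $\Lambda_k=\|X'\|_3^3+\|X''\|_2^2$.

It remains to bound $\mathcal R(\gamma X)$. If $\|X''\|_2\ge\|X'\|_2$, then $|\mathcal R(\gamma X)|\le\|X\|_2^2\le2\Lambda_k$. Otherwise, (4) gives
$$|\mathcal R(\gamma X)|\le\tfrac16\|\gamma X\|_2\|\gamma X\|_4^2\le\tfrac{\sqrt{3d}}6\,2^{3/2}\|X'\|_2^3\le\sqrt d\,\Lambda_k .$$
Summing over $k$ proves (a), since $\sum_k\Lambda_k=\Lambda$.

### Part (b)

Write $G=\gamma S=\sum_Jc_Js_J$, where $s_J$ is a standard semicircular at $\hat J$ and $\sum c_J^2=1$. Let $\mu$ be the law of $G$. We first show that
$$\mu(I)\le|I|^{1/2}\quad\text{for every interval }I.\tag{6}$$

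Given $J$, adjoin a vertex with the same neighbours as $\hat J$, carrying a standard semicircular $s'$. In (1), sort the pairings by the partner of the first position, and then apply Lemma 4. This gives
$$\tau(s_JG^m)=c_J\sum_{i=0}^{m-1}\tau(s'G^is'G^{m-1-i})=c_J\sum_{i=0}^{m-1}\tau\big(E_{\operatorname{lk}J}(G^i)G^{m-1-i}\big).$$
Let $\omega$ be the probability measure on $\mathbb R^2$ determined by
$$\omega(I\times I')=\sum_Jc_J^2\,\tau\big(E_{\operatorname{lk}J}(\mathbf 1_I(G))\mathbf 1_{I'}(G)\big).$$
Then
$$\tau(Gf(G))=\iint\frac{f(x)-f(y)}{x-y}\,d\omega(x,y)$$
for polynomials $f$. Since $G$ is bounded, this extends to $f\in C^1$. Also,
$$\omega(I\times I)=\sum_J c_J^2\|E_{\operatorname{lk}J}\mathbf 1_I(G)\|_2^2\ge\mu(I)^2.$$
For $|I|>0$, choose a nondecreasing $f\in C^1$ with $f'=1$ on $I$ and $|f|\le|I|$. Then $\mu(I)^2\le\tau(Gf(G))\le|I|$, which proves (6).

By (a), $|\tau e^{itS}-\tau e^{itG}|\le5(t^2+|t|^3)\Lambda$. Fix a smooth nonincreasing $\phi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $\varepsilon\le1$, Fourier inversion gives
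$$\Big|\tau\phi\Big(\frac{S-x}\varepsilon\Big)-\tau\phi\Big(\frac{G-x}\varepsilon\Big)\Big|\le\frac{5\Lambda}{2\pi}\int|\widehat{\phi'}(\varepsilon t)|\,(|t|+t^2)\,dt\le C\Lambda\varepsilon^{-3}.$$
By (6), the Kolmogorov distance is at most $C\Lambda\varepsilon^{-3}+\varepsilon^{1/2}$. Take $\varepsilon=\Lambda^{2/7}\le1$.

### Part (c)

Sufficiency follows from (a), because
$$\min(t^2x^2,|tx|^3)\le\varepsilon|t|^3x^2+t^2x^2\mathbf 1_{|x|>\varepsilon}.$$

For necessity, assume $\|S\|_2\le1$ and put $G=\gamma S$. By tightness and Lévy's continuity theorem, $\tau f(S)-\tau f(G)\to0$ for every continuous $f$ with $f(x)=o(x^2)$ at infinity. Take $f(x)=\min(x^2,R^2)$. Since $\tau(S^2)=\tau(G^2)$, the bound (4) yields
$$\limsup\tau\big((S^2-R^2)_+\big)\le3d/R^2.$$

Fix $K$. Put $X_k'=X_k\mathbf 1_{|X_k|\le K}$ and $X_k''=X_k-X_k'$, and let $m_k\in\mathbb M_d$ be the entrywise mean of $X_k''$. Then $\|m_k\|_\infty\le d\|X_k\|_2^2/K$. Define
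$$B_k=X_k'+m_k,\quad T_k=X_k''-m_k,\quad B=\sum B_k,\quad T=\sum T_k,\quad\delta_K=\sum\|X_k''\|_2^2 .$$
The $B_k$ and $T_k$ are centered, and $S=B+T$.

*Step 1: very large values are negligible.* We have $\|T\|_2^2\le\delta_K=\tau(ST)\le1$ and $\|T\|_1\le2/K$. Clipping $S$ at $\pm R$ gives
$$\delta_K\le2R/K+\tau\big((S^2-R^2)_+\big)^{1/2}.$$
Hence $\limsup\delta_K\to0$ as $K\to\infty$.

*Step 2: a convexity inequality.* Let $f_R$ be the convex $C^1$ function that equals $x^4$ on $[-R,R]$ and is affine on each side of this interval. Integrate the tangent line inequality for $f_R$ against the positive measure $\tau(\mathbf 1_{dx}(B)\mathbf 1_{dy}(S))$. This gives
$$\tau f_R(B)+\tau(f_R'(B)T)\le\tau f_R(S)\le\tau(G^4)+o(1).$$
For fixed $K$, each moment of $B$ is bounded along the sequence, by (5). So, as $R\to\infty$, the left side converges to $\tau(B^4)+4\tau(B^3T)$ uniformly along the sequence. Therefore
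$$\tau(B^4)+4\tau(B^3T)\le\tau(G^4)+o(1).$$

*Step 3: expansion by columns.* Expand the left side into terms indexed by four columns, and do the same with $\gamma B,\gamma T$ in place of $B,T$. By (3), terms in which some column occurs exactly once vanish. Terms in which two columns each occur twice are unchanged by $\gamma$, again by (3).

The one-column terms for $\gamma B,\gamma T$ total $O(\sum\|X_k\|_2^4)=o(1)$, by (4). Since $X_k'X_k''=0$, those for $B,T$ total
$$\sum_k\tau(X_k'^4)+O_K\Big(\sum_k\|m_k\|_\infty\|X_k\|_2^2\Big)=\sum_k\tau(X_k'^4)+o(1).$$
Consequently,
$$\sum_k\tau(X_k'^4)\le\tau(G^4)-\tau((\gamma B)^4)-4\tau((\gamma B)^3\gamma T)+o(1)\le C_d\delta_K+o(1).$$
The last inequality follows from Hölder's inequality and (4), because each remaining term of $(\gamma B+\gamma T)^4$ has at least two factors $\gamma T$.

Finally,
$$\sum_k\tau(X_k^2\mathbf 1_{|X_k|>\varepsilon})\le\varepsilon^{-2}\sum_k\tau(X_k'^4)+\delta_K.$$
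Take the upper limit along the sequence, and then let $K\to\infty$. ∎

## 4. Proof of Theorem 2

Use the columns $V_k=\{k\}\times[L]$, and write $b=b_1$. Write $a_k^{(l)}=\lambda+\sqrt\theta\,z_k^{(l)}$, and let $z_{k,J}$ be the ordered product of the $z_k^{(l)}$ over $l\in J$. Then
$$b_k=\sum_{J\subseteq[L]}\lambda^{L-|J|}\theta^{|J|/2}z_{k,J},\qquad\|z_{k,J}\|_2=1,\qquad\tau(z_{k,J}^2)=\mathbf 1_{J\text{ is a clique of }g}.$$

Give each block $B$ of a pairing a uniform index $k_B\in[n]$ and a random set $J_B\subseteq[L]$, all independent. The set $J_B$ contains each element independently with probability $\theta$, conditioned on being nonempty; this event has probability $\Delta$. For $\eta\in\{1,*\}^p$, formula (1) becomes
$$\tau\big((\gamma S_n)^{\eta_1}\cdots(\gamma S_n)^{\eta_p}\big)=\sum_{\pi\in P_2(p)}\mathbb P\left(\begin{array}{l}\{k_B\}\times J_B\sim\{k_{B'}\}\times J_{B'}\text{ whenever }B,B'\text{ cross, and}\\ J_B\text{ is a clique whenever }B=\{r,s\}\text{ has }\eta_r=\eta_s\end{array}\right).\tag{7}$$

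Multiplication of elements from $L$ distinct vertices is a multilinear contraction on $L^\infty$, and on $L^2$ by (2). Multilinear complex interpolation gives
$$\|b\|_p\le\|a\|_p^L\qquad(p\ge2).\tag{8}$$

**(a)** Suppose $x=y+z$ with $\|y\|_\infty\le r$, and let $e=\mathbf 1_{|x|>2r}$. Then $\|ye\|_2\le\frac12\|xe\|_2$, so $\|xe\|_2\le2\|z\|_2$. Hence (L) is equivalent to the existence of a decomposition
$$Z=y_n+z_n,\qquad\|y_n\|_\infty=o(\sqrt n),\qquad\|z_n\|_2\to0.\tag{9}$$
Property (9) passes to $A_1\otimes Z+A_1^*\otimes Z^*$. So Theorem 1(a) gives sufficiency.

For necessity, apply Theorem 1(c) with $d=2$, $A_0=0$, and $A_1$ the matrix unit $e_{12}$. Each $|X_k|$ then has the law of $|Z|/\sqrt n$.

Under the additional moment hypothesis, (4) and (5) bound all moments of $\Pi(S_n)$ and $\Pi(\gamma S_n)$. Their moments therefore differ by $o(1)$. To recover the $*$-moments, put $N=\sum_{j\in\mathbb Z/p}e_{j,j+1}\otimes x^{\eta_j}$. For $|\zeta|=1$, the element $\zeta N+\bar\zeta N^*$ is a pencil in $x$. Its $p$th moment is a trigonometric polynomial in $\zeta$ of degree at most $p$, and the coefficient of $\zeta^p$ is $\tau(x^{\eta_1}\cdots x^{\eta_p})$.

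**(b)** Condition (L) holds because the law of $|Z|$ is fixed. In (7), condition on the sets $J_B$. The probability is then either $0$ or $\rho(F,g')$, where the edges of $F$ are the crossing pairs with $J_B\cap J_{B'}\neq\emptyset$. Which case occurs does not depend on $g'$. Replacing $g'$ by $w$ gives exactly the formula for $S_\infty$ in [1]. By (4), the limiting moments of each pencil determine its law, and weak convergence follows.

The counting lemma states that $|\rho(F,g')-\rho(F,w)|\le|E(F)|\,\delta_\square(g',w)$. Thus the $2m$th moments of $\operatorname{Re}\gamma S_n$ and $\operatorname{Re}S_\infty$ differ by at most $(2m-1)!!\binom m2\delta_\square(g',w)$, and the odd moments vanish. Summing the exponential series gives the second error term. Theorem 1(a) gives the first.

**(c)** For fixed $a$ we have $\theta\le\Delta\le1$ and $|\lambda^L|\le1$. By (9), we may therefore replace $Z$ by $b$ in (L).

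Under the probability $\tau(a^2\,\cdot)$, the variable $\xi=\log a^2$ has mean $H$ and variance $\Sigma^2$. Its exponential moments are finite on $[-1,\delta/2]$. Hence $\log\tau(|a|^{2+2u})\le Hu+Cu^2$ for $0\le u\le\delta/4$. By (8),
$$\tau(|b|^2\mathbf 1_{|b|^2>\varepsilon n})\le\varepsilon^{-u}\exp\big(-u(\log n-HL)+CLu^2\big).$$
Taking $u=\delta/(4\sqrt L)$ proves sufficiency.

If $g$ is complete, then $\tau(b^2\mathbf 1_{b^2>n})=\mathbb P(\xi_1+\dots+\xi_L>\log n)$ for independent copies $\xi_l$ of $\xi$. Suppose $(\log n-HL)/\sqrt L$ is bounded above along a subsequence. Then $L\to\infty$ along it, and the classical central limit theorem keeps this probability away from zero. So (L) fails.

**(d)** Free variables $x,y$ of mean one satisfy
$$\tau((xy)^2)=\tau(x^2)+\tau(y^2)-1,$$
$$\tau((xy)^3)=\tau(x^3)+\tau(y^3)-1+3(\tau(x^2)-1)(\tau(y^2)-1).$$
By induction, $m_2:=\tau(|b|^4)=1+L(\tau(a^4)-1)\asymp L$ and $m_3:=\tau(|b|^6)=O(L^2)$. Markov's inequality gives (L) when $L=o(n)$. Conversely, the Paley–Zygmund inequality for the probability $\tau(|b|^2\,\cdot)$ gives
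$$\tau(|b|^2\mathbf 1_{|b|^2>m_2/2})\ge \frac{m_2^2}{4m_3}.$$
The right side is bounded below, so (L) forces $L=o(n)$.

If $L\to\infty$, then $|J_B|\ge2$ with probability tending to one. The only terms surviving in (7) are the noncrossing pairings that match each $1$ with a $*$. These give the circular moments.

**(e)** We claim that the indicators $\mathbf 1_{J_B\cap J_{B'}=\emptyset}$ converge jointly to independent Bernoulli variables with mean $q$.

- If $0<c<\infty$, then $\Delta\to1$, so the conditioning is negligible. Without conditioning, any $r$ prescribed pairs are all disjoint with probability $(1-r\theta^2+O(\theta^3))^L\to q^r$.
- If $c=\infty$, a given pair is disjoint with probability at most $(1-\theta^2)^L/\Delta^2\to0$.
- If $c=0$, a given pair intersects with probability at most $L\theta^2/\Delta^2$. This tends to $0$, since $\Delta\ge\frac12\min(1,\theta L)$.

For complete $g$, a crossing in (7) is allowed exactly when $J_B\cap J_{B'}=\emptyset$ or $k_B\sim k_{B'}$. So the term of $\pi$ tends to $\rho(F_\pi,q+(1-q)w)$. Since $S_n$ is self-adjoint, the last assertion is Theorem 1(c) with $d=1$. ∎

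## 5. Beyond the Lindeberg condition

Throughout this section, $g$ is complete and $g'\to w$. Take each vertex algebra to be generated by its copy of $a$. Every column algebra is then a copy of the commutative algebra $\mathcal C$ of bounded functions of $L$ independent copies of $a$. Write $f^{(k)}$ for the copy of $f$ in column $k$.

Using the decomposition of §1.2 over subsets of $[L]$, define
$$\chi(f,h)^2=\sum_{I\cap J=\emptyset}\|f_I\|_2^2\|h_J\|_2^2=\sum_I\|f_I\|_2^2\,\|E_{I^c}h\|_2^2 .$$
The quantity $\chi$ is symmetric, and it is a seminorm in each argument.

**Lemma 5.** If $|f|,|h|\le D\in L^2$, then $\chi(f,h)\le\chi(D,D)$. If $D$ is a multiple of $|b|^\beta$ with $0<\beta\le1$, then
$$\chi(D,D)=\|D\|_2^2\,(1-r^2)^{L/2},\qquad r=1-\frac{\tau(|a|^\beta)^2}{\tau(|a|^{2\beta})} .$$

*Proof.* Since $|E_{I^c}h|\le E_{I^c}D$, we have $\chi(f,h)\le\chi(f,D)$. By symmetry, $\chi(f,D)\le\chi(D,D)$. For the second claim, note that $\|D_I\|_2^2=\|D\|_2^2\,r^{|I|}(1-r)^{L-|I|}$. ∎

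The next proposition shows that when $\chi$ is small, whole columns behave like single $g'$-independent variables.

**Proposition 6.** Let $f=f_n\in\mathcal C$ be real and uniformly bounded. Suppose that $n\tau(f^m)\to\kappa_m$ for each $m\ge2$, and that $n\chi(|f|,|f|)\to0$. Then $\sum_k(f^{(k)}-\tau f)$ converges, in moments and weakly, to the law with moments
$$\sum_\pi\rho(F_\pi,w)\prod_{B\in\pi}\kappa_{|B|},\tag{10}$$
where $\pi$ runs over the partitions of $[p]$ without singletons.

*Proof.* Put $y=f-\tau f$. We have $(\tau|f|)^2\le\chi(|f|,|f|)=o(1/n)$ and $|y^r|\le C_r(|f|+\tau|f|)$. Also $\chi(1,h)=\|h\|_2$. With Lemma 5, these facts give, for all $r,s\ge1$ and $m\ge2$,
$$\|y^r\|_2=O(n^{-1/2}),\qquad\chi(y^r,y^s)=o(1/n),\qquad n\tau(y^m)\to\kappa_m.\tag{11}$$

Consider $\tau(y^{(k_1)}\cdots y^{(k_p)})$, and let $\pi$ be the partition of $[p]$ according to equal labels. If $\pi$ has a singleton, the trace is zero. Otherwise we claim that, uniformly in the labels,
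$$\tau(y^{(k_1)}\cdots y^{(k_p)})=\begin{cases}\prod_{B\in\pi}\tau(y^{|B|})&\text{if all crossing blocks have labels adjacent in }g',\\ o(n^{-|\pi|})&\text{otherwise.}\end{cases}\tag{12}$$

*Step 1: norm bounds.* Apply the factors from right to left to the vector $1\in L^2(M)$. The first use of a column *opens* it, and the last use *closes* it. As part of the step closing column $k$, also apply $e_k=E_{V\setminus V_k}$. This does not change the final trace, since the remaining factors lie in $M_{V\setminus V_k}$.

By (2), the operator $y^{(k)}e_k$ on $L^2(M)$ has norm $\|y\|_2$. So does its adjoint $e_ky^{(k)}$. Hence each opening or closing step multiplies the norm of the vector by $O(n^{-1/2})$, and each other step multiplies it by $O(1)$. There are $2|\pi|$ opening and closing steps in all.

*Step 2: unblocked steps.* Call a non-opening use of column $j$ *blocked* if some column that was opened after $j$, and is still open, is not adjacent to $j$ in $g'$.

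A blocked step exhibits the pattern $j,k,j,k$ with $j\not\sim k$. Conversely, suppose that the blocks labelled $j$ and $k$ cross, that $j\not\sim k$, and that $j$ opens first. Then some use of $j$ lies between two uses of $k$, and that use is blocked. So a blocked step occurs exactly in the second case of (12).

Columns adjacent in $g'$ commute. Therefore, until the first blocked step, the vector has the form
$$c\,u_1\cdots u_m .$$
Here the $u_i$ are positive powers of $y$ in the open columns, with the most recently opened column first. The scalar $c$ is the product of $\tau(y^{|B|})$ over the closed blocks. This proves the first case of (12).

*Step 3: the first blocked step.* Suppose this step uses the column $j$ of $u_i=u^{(j)}$. Put $P=u_1\cdots u_{i-1}$. One factor of $P$ is $h^{(k)}$, where $h$ is a power of $y$ and $k\not\sim j$. For $I\subseteq[L]$,
$$\operatorname{lk}(\{j\}\times I)\cap V_k=\{k\}\times I^c.$$
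By (2) and (11),
$$\|E_{\operatorname{lk}(\{j\}\times I)}P\|_2\le Cn^{-(i-2)/2}\|E_{I^c}h\|_2 .$$
Lemma 4, the Cauchy–Schwarz inequality and (11) now give
$$\|y^{(j)}Pu_i\|_2^2=\tau\big((y^{(j)})^2Pu_i^2P^*\big)\le C^2n^{-(i-2)}\chi(y^2,h)\,\chi(u^2,h)=o(n^{-i}),$$
$$\|e_j(y^{(j)}Pu_i)\|_2\le Cn^{-(i-2)/2}\|y\|_2\,\chi(u,h)=o(n^{-(i+1)/2}).$$
The first estimate covers a step that does not close column $j$, and the second covers a step that does.

By (2), the remaining factor $c\,u_{i+1}\cdots u_m$ multiplies these norms by $O(|c|\,n^{-(m-i)/2})$. Each closed block contributes $O(1/n)$ to $c$. So after this step the vector has norm $o(n^{-N/2})$, where $N$ counts the opening and closing steps so far. The bounds of Step 1 for the remaining steps complete the proof of (12).

*Step 4: summation.* There are $n^{|\pi|}(\rho(F_\pi,w)+o(1))$ injective homomorphisms $F_\pi\to g'$. Summing (12) over all labels gives (10). These moments are at most $(Cp)^p$ in absolute value, so Carleman's criterion gives weak convergence. ∎

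### Proof of Theorem 3(a)

Here $L\to\infty$ and $\Delta\to1$. Put $t=b/\sqrt n$ and $f=t\mathbf 1_{|t|\le1}$. Under the probability $\mathbb P^*=\tau(b^2\,\cdot)$,
$$\log t^2=\xi_1+\dots+\xi_L-\log n,$$
with the $\xi_l$ as in the proof of Theorem 2(c). The classical central limit theorem gives $\mathbb P^*(|t|\le r)\to\Phi(x)$ for every $r>0$. Therefore, for $m\ge2$,
$$n\tau(f^m)=\mathbb E^*[t^{m-2}\mathbf 1_{|t|\le1}]\to\Phi(x)\mathbf 1_{m=2},\qquad n\tau|t-f|=\mathbb E^*[|t|^{-1}\mathbf 1_{|t|>1}]\to0 .$$

Since $|a|$ is nonconstant, Lemma 5 with $D=|t|$ gives $n\chi(|f|,|f|)\to0$. By Proposition 6, $\sum_k(f^{(k)}-\tau f)$ converges to the dilation of $\mu_w$ by $\sqrt{\Phi(x)}$. This sum differs from $\sqrt\Delta\,S_n$ by $o(1)$ in $L^1$. ∎

### Proof of Theorem 3(b)

*Normalization.* The function $I(s)=s\varphi'(s)-\varphi(s)$ satisfies $I'=s\varphi''>0$, $I(0+)=0$ and $I(2)=H$. So $\alpha$ exists and is unique. For large $n$, define $\alpha_n\to\alpha$ and the normalizing constants by
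$$ne^{-LI(\alpha_n)}=\alpha\sqrt{2\pi\varphi''(\alpha)L},\qquad B_n=e^{L\varphi'(\alpha_n)},\qquad A_n=n\tau(b\mathbf 1_{b\le B_n}).$$
Put $t=b/B_n$, and let $\nu(du)=\alpha u^{-1-\alpha}\,du$ on $(0,\infty)$.

*Scalar estimates.* The Bahadur–Rao–Petrov theorem ([18], also stated in [7]) says that, for non-lattice $\log a$,
$$\tau\big(\mathbf 1_{\log b\ge L\varphi'(s)}\big)\sim\frac{e^{-LI(s)}}{s\sqrt{2\pi\varphi''(s)L}}$$
uniformly for $s$ in compact subsets of $(0,\infty)$. Given $u>0$, choose $s_n$ with $L\varphi'(s_n)=L\varphi'(\alpha_n)+\log u$. Since $I'=s\varphi''$, we have $L(I(s_n)-I(\alpha_n))\to\alpha\log u$. Hence
$$n\tau(\mathbf 1_{t\ge u})\to u^{-\alpha}.\tag{13}$$

Next, $n\tau(t^{\alpha_n})=ne^{-LI(\alpha_n)}=O(\sqrt L)$. Under the probability proportional to $\tau(t^{\alpha_n}\,\cdot)$, the variable $\log t$ is a sum of $L$ centered i.i.d. variables. Their variances are bounded below and their third absolute moments are bounded above. By the classical Berry–Esseen theorem, $\log t$ lies in any given unit interval with probability $O(L^{-1/2})$. Thus
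$$n\tau(t^2\mathbf 1_{t\le\varepsilon})\le C\sum_{j\ge0}(\varepsilon e^{-j})^{2-\alpha_n}\le C'\varepsilon^{2-\alpha_n}.\tag{14}$$

*Truncated sums.* Fix $K\ge1$ and put $f=t\mathbf 1_{t\le K}$. By (13) and (14), for $m\ge2$,
$$n\tau(f^m)\to\kappa_m:=\int_0^Ku^m\,d\nu=\frac{\alpha K^{m-\alpha}}{m-\alpha},\qquad n\tau(f)-\frac{A_n}{B_n}\to c_K:=\int_1^Ku\,d\nu .$$
We have $0\le f\le Kt^{\alpha_n/2}$, and the corresponding $r$ in Lemma 5 has a positive limit. Hence $n\chi(f,f)=O(\sqrt L\,e^{-cL})$ for some $c>0$. By Proposition 6, the law of $\sum_kf^{(k)}-A_n/B_n$ converges to a law $\sigma^K$, namely the law (10) translated by $c_K$.

*Removing the truncation.* The support projection of $\sum_k(t-f)^{(k)}$ has trace at most $n\tau(\mathbf 1_{t>K})=K^{-\alpha}+o(1)$. By the standard rank inequality, a self-adjoint perturbation whose support has trace $\epsilon$ changes a spectral distribution function by at most $\epsilon$.

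It follows that $(\sigma^K)$ is Cauchy in the Lévy metric as $K\to\infty$, and that the untruncated sums converge weakly to its limit $\sigma_{\alpha,w}$. Moreover, the Kolmogorov distance between $\sigma_{\alpha,w}$ and $\sigma^K$ is at most $K^{-\alpha}$.

*The cases $w\equiv1$ and $w\equiv0$.* By (10), the numbers $c_K,\kappa_2,\kappa_3,\dots$ are the classical cumulants of $\sigma^K$ when $w\equiv1$, and its free cumulants when $w\equiv0$.

In the first case, $\sigma^K$ is infinitely divisible with Lévy measure $\nu|_{(0,K]}$, and it converges to a stable law with Lévy measure $\nu$. In the second case, $\sigma^K$ is the image of the first under the Bercovici–Pata bijection. This bijection is weakly continuous [20] and maps $\alpha$-stable laws to freely $\alpha$-stable laws [19].

*The tail.* Let $\tilde\sigma^K$ be the image of $\sigma^K$ under $x\mapsto(x-c_K)/K$. By (10), for $p\ge2$ its $p$th moment is
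$$K^{-\alpha}\frac{\alpha}{p-\alpha}+O(K^{-2\alpha}).$$
So the measures $K^\alpha x^2\,\tilde\sigma^K(dx)$ converge, in moments and hence weakly, to $x^2\mathbf 1_{(0,1)}(x)\,\nu(dx)$. Since $c_K=o(K)$, we obtain, for $0<u<1$,
$$K^\alpha\sigma^K((uK,\infty))\to u^{-\alpha}-1 .$$
By the Kolmogorov bound, every limit point of $z^\alpha\sigma_{\alpha,w}((z,\infty))$ as $z\to\infty$ lies in $[1-2u^\alpha,1]$. Letting $u\to0$ finishes the proof. ∎
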